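\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Case}[2]{\smallskip\noindent\textbf{Case~{#1}:}~{#2}.}
\newcommand{\CSF}{{\mathbf X}}
\newcommand{\Qq}{{\mathbb Q}}

\begin{document}

\title[Centroids and chromatic symmetric functions]{Centroids, diameter six, and the chromatic symmetric function of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a tree with $n$ vertices. Let $m$ be the largest order of a branch at a centroid of $T$, and let $r$ be the number of branches of that order. We prove that the chromatic symmetric function $\CSF_T$ determines $T$ whenever $n\geq(r+2)m$, or the centroid has degree greater than $m$, or three of the largest branches are isomorphic. Thus Stanley's tree isomorphism conjecture holds for every tree with $m<\sqrt{n-1}$, and for every tree with $m\leq n/k$ unless $k-1$ of its branches have order exactly $m$. These criteria put no bound on the diameter. We also prove the conjecture for all trees of diameter six, the smallest diameter for which it was open.
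\end{abstract}

\maketitle

%=================================================================
\section*{Introduction}

Let $G$ be a finite simple graph. Its \emph{chromatic symmetric function}, introduced by Stanley \cite{Stanley}, is
$$\CSF_G=\sum_\kappa\prod_{v\in V(G)}x_{\kappa(v)},$$
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. Call a tree $T$ \emph{determined} if every tree $T'$ with $\CSF_{T'}=\CSF_T$ is isomorphic to $T$. Stanley asked whether every tree is determined. The affirmative answer is now known as his tree isomorphism conjecture.

Martin, Morin and Wagner \cite{MMW} showed that the subtree polynomial of $T$, and with it the degree and path sequences, can be computed from $\CSF_T$. They deduced that spiders are determined. The conjecture has since been verified for trees with at most 29 vertices \cite{HJ}, for caterpillars \cite{AZ,LS}, for 2-spiders \cite{HC}, for trees with two vertices of degree at least three \cite{WYZ}, and for trees of diameter at most five \cite{AMOZ,GOT}. It also holds for trees in which every non-leaf vertex is adjacent to a leaf, provided that suitable leaf counts are not repeated \cite{Zeng}; see also \cite{Awan}. A recent account is given in \cite{OT}. Diameter six is identified in \cite{Zeng} as the next open case.

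These results restrict the structure of the whole tree. The hypotheses of our main theorem concern only one vertex. The \emph{branches} at a vertex $v$ are the components of $T-v$, each rooted at its neighbor of $v$. A \emph{centroid} is a vertex at which no branch has more than half of the vertices of $T$. Every tree has one or two centroids.

\begin{thm}\label{main-thm}
Let $T$ be a tree with $n\geq2$ vertices and a centroid $v$. Let $m$ be the largest order of a branch at $v$, and let $r$ be the number of branches of order $m$. Then $T$ is determined if at least one of the following holds:
\begin{itemize}
\item[(i)] $n\geq(r+2)m$;
\item[(ii)] the degree of $v$ is greater than $m$;
\item[(iii)] three of the branches of order $m$ are isomorphic as rooted trees.
\end{itemize}
\end{thm}

Conditions (i) and (ii) involve only the orders of the branches, whose shapes are arbitrary. They have the following consequences.

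\begin{cor}\label{main-cor}
A tree with $n\geq 2$ vertices is determined in each of these cases.
\begin{itemize}
\item[(a)] Some vertex has all of its branches of order less than $\sqrt{n-1}$.
\item[(b)] For some integer $k\geq3$ we have $m\leq n/k$ and $r<k-1$. In particular, it suffices that the largest branch at a centroid is unique and has at most $n/3$ vertices.
\end{itemize}
\end{cor}

So in any counterexample to the conjecture, all but fewer than $2m$ of the vertices lie in branches of order exactly $m$. There are at most $m$ such branches, and no three of them are isomorphic. Our second theorem settles the next diameter.

\begin{thm}\label{six-thm}
Every tree of diameter at most six is determined.
\end{thm}

There is a change of scale between diameters five and six. Trees of diameter at most five are encoded by pairs of integer partitions, so there are $e^{O(\sqrt n)}$ of them, about as many as $\CSF_T$ has coefficients. The number of trees of diameter at most six is $e^{\Theta(n/\log n)}$; see \cite{PPPS}.

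We do not resolve Stanley's conjecture. Theorem~\ref{main-thm} says nothing about trees with two centroids, for example, and it leaves open the case of many non-isomorphic branches of one common order.

The proofs start from the rooted $U$-polynomial of Aliste-Prieto, de~Mier and Zamora \cite{AMZ}. At a centroid, this polynomial is a product over the branches, and $\CSF_T$ reveals all but its $m$ lowest coefficients. Section~\ref{main-section} proves Theorem~\ref{main-thm} by showing that the missing coefficients are forced. Section~\ref{limb-section} develops two tools for counting the pieces cut off by single edges, and Section~\ref{six-section} applies them to diameter six. Counting such pieces is the approach of Loebl and Sereni \cite{LS}. Orellana and Scott \cite{OS} related two-edge cuts to the centroid, and Billera, Thomas and van Willigenburg \cite{BTW} analyzed the corresponding cuts of weighted paths.

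%=================================================================
\section{Background}\label{background-section}

We write $|T|$ for the order of $T$, that is, its number of vertices. Let $p_k$ be the $k$th power-sum symmetric function, and put $y_k=(-1)^{k-1}p_k$. The $y_k$ are algebraically independent, and we give $y_k$ degree $k$. For a forest $F$, Stanley's expansion \cite[Theorem~2.5]{Stanley} reads
\begin{equation}\label{expansion}
\CSF_F=\sum_{A\subseteq E(F)}\ \prod_{K}y_{|K|},
\end{equation}
where $K$ ranges over the components of the graph $(V(F),A)$. We regard $\CSF_F$ as a polynomial in the $y_k$; in this form it is the $U$-polynomial of Noble and Welsh \cite{NW}. For a tree, the coefficients count partitions of the vertex set into connected blocks of prescribed orders.

Let $B$ be a rooted tree. By the branches of $B$ we mean the branches at its root. Define
$$P_B=\sum_{S}z^{|S|}\,\CSF_{B-S},\qquad Q_B=P_B+\CSF_B,$$
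where $S$ ranges over the subtrees of $B$ that contain the root. Sorting \eqref{expansion} by the component of the root gives
\begin{equation}\label{recursion}
\CSF_B=\sum_k y_k\,[z^k]P_B,\qquad P_B=z\prod_{C}Q_C,
\end{equation}
where the product is over the branches $C$ of $B$. Both $P_B$ and $Q_B$ are monic of degree $|B|$ in $z$, and they are homogeneous of degree $|B|$ if $z$ is given degree $1$. The polynomials $P_B$ and $Q_B-y_{|B|}$ involve $y_k$ only for $k<|B|$.

For a subtree $S$ of a tree $T$, let $d(S)$ be the number of edges with exactly one endpoint in $S$. This is also the number of components of $T-S$. Define
$$H_T=\sum_{S\subseteq T}t^{|S|}u^{d(S)},\qquad R_B=u+\sum_{\text{root}\,\in\,S\subseteq B}t^{|S|}u^{d(S)},$$
both sums being over nonempty subtrees. The polynomial $H_T$ was studied in \cite{WYZ,AMWZ}, and it is equivalent to the subtree polynomial \cite{AMWZ}. The next two facts are known; see \cite{WYZ,AMWZ} for the first and \cite{GM} for the second. We include short proofs. The use of Eisenstein's criterion follows Loehr and Warrington \cite{LW}.

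\begin{prop}\label{linear-prop}
There is a linear map that sends $\CSF_T$ to $H_T$ for every tree $T$.
\end{prop}

\begin{proof}
The substitution $y_j=u(1-u)^{j-1}$ sends the polynomial \eqref{expansion} of any tree $C$ to $\sum_A u^{|C|-\#A}(1-u)^{\#A}=u$. It therefore sends $\CSF_{T-S}$ to $u^{d(S)}$. Apply it to
$$\sum_k t^k\,\frac{\partial\CSF_T}{\partial y_k}=\sum_S t^{|S|}\,\CSF_{T-S}.\qedhere$$
\end{proof}

The same substitution, with $z=t$, sends $P_B$ to $R_B-u$ and $Q_B$ to $R_B$. Hence
\begin{equation}\label{R-recursion}
R_B=u+t\prod_C R_C,
\end{equation}
the product being over the branches of $B$.

\begin{prop}\label{rooted-prop}
The polynomial $R_B$ is irreducible, and it determines the rooted tree $B$. Consequently, so does each of $P_B$ and $Q_B$ determine $B$.
\end{prop}

\begin{proof}
As a polynomial in $t$, $R_B$ is monic, is congruent to $t^{|B|}$ modulo $u$, and has constant term $u$. It is irreducible by Eisenstein's criterion. So \eqref{R-recursion} and unique factorization recover the polynomials $R_C$ of the branches, and induction on the order finishes the proof.
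\end{proof}

Now let $T$ be a tree of order $n$. A \emph{limb} of $T$ is a component $C$ of $T-e$ for some edge $e$, rooted at its endpoint of $e$. The other component is its \emph{complement} $\bar C$. A \emph{$k$-limb} is a limb of order $k$. A limb $A$ \emph{lies in} a limb $C$ if $A\subsetneq C$. Such an $A$ consists of a non-root vertex of $C$ and its descendants, so exactly $|C|-1$ limbs lie in $C$. Two limbs of order less than $n/2$ are nested or disjoint. If $|A|<\min(|C|,|\bar C|)$, then $A$ lies in exactly one of $C$ and $\bar C$.

Sorting subtrees by their highest vertex gives, for any rooted tree $B$,
\begin{equation}\label{H-rooted}
H_B=(R_B-u)+u\sum_C(R_C-u),
\end{equation}
where $C$ ranges over the limbs of $B$ that avoid the root. Similarly, for any limb $D$ of $T$,
\begin{equation}\label{H-edge}
H_T=R_DR_{\bar D}-u^2+u\sum_C(R_C-u),
\end{equation}
where $C$ ranges over the limbs that lie in $D$ or in $\bar D$.

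The number $l_k$ of $k$-limbs is the coefficient of $y_ky_{n-k}$ in $\CSF_T$, doubled if $k=n/2$. The number $m$ in Theorem~\ref{main-thm} is the largest $k\leq n/2$ with $l_k>0$, so it depends only on $\CSF_T$. The complement of any $m$-limb is rooted at a centroid. If $m<n/2$, then the centroid is unique, the limbs avoiding it are those of order at most $m$, and $r=l_m$.

%=================================================================
\section{Proof of the main theorem}\label{main-section}

In this section, $\deg$ means degree in $z$. The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{lem}\label{truncation-lem}
Let $T$ and $T'$ be rooted trees with $\CSF_T=\CSF_{T'}$, all of whose branches have order at most $k$. Then $\Delta=P_T-P_{T'}$ is divisible by $z$, and $\deg\Delta\leq k$. If $P_T$ and $P_{T'}$ have a common factor of degree greater than $k$, then $T\cong T'$.
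\end{lem}

\begin{proof}
By \eqref{recursion}, $P_T$ is divisible by $z$ and involves only $y_1,\dots,y_k$. Hence $[z^j]P_T=\partial\CSF_T/\partial y_j$ for $j>k$, and the same holds for $T'$. This bounds $\deg\Delta$. A common factor of degree greater than $k$ divides $\Delta$, which forces $\Delta=0$. Then Proposition~\ref{rooted-prop} applies.
\end{proof}

\begin{cor}\label{common-cor}
If $\CSF_T=\CSF_{T'}$, and $T$ and $T'$ have isomorphic limbs of order at least $m$, then $T\cong T'$.
\end{cor}

\begin{proof}
Let $C$ be the common limb. Either $|C|=m$ or $|C|>n/2$. Root each tree at the root of $\bar C$. In both cases every branch has order at most $|C|$, and $zQ_C$ is a common factor of $P_T$ and $P_{T'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Suppose that $\CSF_{T'}=\CSF_T$. Each of the three hypotheses implies $m<n/2$. So $T'$ also has a unique centroid, with the same values of $m$ and $r$. Root both trees at their centroids, and write $y=y_m$. By \eqref{recursion},
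$$P_T=M\prod_{i=1}^r(y+\pi_i),\qquad P_{T'}=M'\prod_{j=1}^r(y+\pi'_j).$$
Here $y+\pi_i=Q_{B_i}$ for the largest branches $B_1,\dots,B_r$ of $T$, and $M$ is $z$ times the product of $Q_C$ over the smaller branches; likewise for $T'$. None of $M,M',\pi_i,\pi'_j$ involves $y$. The $\pi_i$ and $\pi'_j$ are monic of degree $m$, and $M$ and $M'$ are monic of degree $n-rm$. Let $\Delta=P_T-P_{T'}$. By Lemma~\ref{truncation-lem}, each coefficient $\Delta_k=[y^k]\Delta$ is divisible by $z$ and has degree at most $m$.

\Case{1}{$n\geq(r+2)m$}
Put $\Sigma=\sum_i\pi_i$ and $\Sigma'=\sum_j\pi'_j$. Then
$$\Delta_r=M-M',\qquad \Delta_{r-1}=(M-M')\Sigma+M'(\Sigma-\Sigma').$$
By \eqref{recursion} we have $\sum_k y_k[z^k]\Delta=0$. The coefficient of $y^{r+1}$ in this sum is $[z^m]\Delta_r$, so in fact $\deg(M-M')<m$. It follows that $M'(\Sigma-\Sigma')$ has degree less than $2m$. Since $\deg M'\geq2m$, we get $\Sigma=\Sigma'$.

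Now $(M-M')\Sigma=\Delta_{r-1}$ has degree at most $m$, while $\deg\Sigma=m$ and $z$ divides $M-M'$. Hence $M=M'$. This is a common factor of degree greater than $m$, so $T\cong T'$.

\Case{2}{The centroid of $T$ has degree greater than $m$}
The two trees have the same degree sequence \cite{MMW}, so $T'$ has a vertex of degree greater than $m$. A vertex in a branch of order at most $m$ has degree at most $m$, so this vertex is the centroid of $T'$.

For a subtree $S$ of either tree, $|S|+d(S)$ counts the vertices in or adjacent to $S$. It is at most $m+1$ if $S$ avoids the centroid, and at least $m+2$ otherwise. Thus $R_T-u$ is the sum of the terms of $H_T$ of total degree at least $m+2$, and likewise for $T'$. Propositions~\ref{linear-prop} and~\ref{rooted-prop} give $T\cong T'$.

\Case{3}{Three of the $\pi_i$ are equal to the same polynomial $\pi$}
If $\pi'_j=\pi$ for some $j$, then the trees have a common $m$-limb and Corollary~\ref{common-cor} applies. Suppose instead that every $\rho_j=\pi'_j-\pi$ is nonzero. Note that $\deg\rho_j<m$.

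As a polynomial in $y$, $P_T$ has a triple zero at $y=-\pi$, where $P_{T'}$ does not vanish. So $P_{T'}$ and $-\Delta$ have the same nonzero value and the same first two derivatives at this point. Comparing their second logarithmic derivatives gives
\begin{equation}\label{squares}
\sum_{j=1}^r\frac1{\rho_j^2}=\left(\frac{\partial_y\Delta}{\Delta}\right)^2-\frac{\partial_y^2\Delta}{\Delta}\qquad\text{at }y=-\pi.
\end{equation}
Let $h$ be the largest index with $\Delta_h\neq0$, and put $g=hm+\deg\Delta_h$. Every nonzero $\Delta_k$ has degree between $1$ and $m$, so $\deg(\Delta_k\pi^k)<g$ for $k<h$. Therefore, at $y=-\pi$,
$$\deg\Delta=g,\qquad\deg\partial_y\Delta\leq g-m,\qquad\deg\partial_y^2\Delta\leq g-2m.$$
The right side of \eqref{squares} thus has degree at most $-2m$. On the left, every summand has degree at least $-2(m-1)$. The leading coefficients of the summands are nonzero squares in $\Qq(y_1,\dots,y_{m-1})$, so they cannot cancel. This is a contradiction.
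\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
In (a), let $m$ be the largest order of a branch at the given vertex. Its degree is at least $(n-1)/m>m$. Hence $n>2m$, the vertex is the centroid, and (ii) holds. In (b), $(r+2)m\leq km\leq n$, so (i) holds.
\end{proof}

%=================================================================
\section{Nested Limbs and Limbs of Height Two}\label{limb-section}

Throughout this section, $T$ and $T'$ are arbitrary trees of order $n$ with $\CSF_T=\CSF_{T'}$.

For positive integers with $i+j+k=n$, let $N_T(i,j,k)$ be the number of ordered pairs of disjoint limbs of orders $i$ and $k$. For $0<s<k<n$, let $\mu_T(k,s)$ be the number of pairs consisting of a $k$-limb and an $s$-limb lying in it. Write $N=N_T-N_{T'}$ and $\mu=\mu_T-\mu_{T'}$. Then
$$N(i,j,k)=N(k,j,i),\qquad\mu(k,s)=N(s,k-s,n-k).$$
Also $N(i,j,i)=0$, because $N_T(i,j,i)=l_i(l_i-1)$.

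\begin{lem}\label{relations-lem}
The following relations hold:
\begin{align}
\mu(n-k,s)&=-\mu(k,s)&&(s<k<n-s),\label{odd}\\
\mu(k+s,s)+\mu(k+s,k)&=\mu(k,s)&&(s<k<n-s),\label{three}\\
\mu(2s,s)&=0&&(2s<n),\label{double}\\
\textstyle\sum_{s<k}\mu(k,s)&=0&&(k<n),\label{row}\\
\textstyle\sum_{s<k/2}\mu(k-s,s)&=0&&(k<n).\label{diagonal}
\end{align}
\end{lem}

\begin{proof}
If $s<k<n-s$, then each $s$-limb lies in exactly one of a given $k$-limb and its complement. So $\mu_T(k,s)+\mu_T(n-k,s)=l_kl_s$, which proves \eqref{odd}.

The number of ordered partitions of $T$ into connected blocks of orders $s$, $k$ and $j=n-k-s$ depends only on $\CSF_T$. In each such partition, exactly one block is adjacent to both of the others. Hence
$$N(s,k,j)+N(k,s,j)+N(s,j,k)=0.$$
For $s<k$ the three terms are $\mu(k+s,s)$, $\mu(k+s,k)$ and $\mu(n-k,s)$, and \eqref{three} follows from \eqref{odd}. For $s=k$ they are $\mu(2s,s)$, $\mu(2s,s)$ and $0$, which gives \eqref{double}.

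Relation \eqref{row} holds because exactly $k-1$ limbs lie in each $k$-limb. Finally, \eqref{three} gives $\mu(k-s,s)=\mu(k,s)+\mu(k,k-s)$ for $s<k/2$. Summing over these $s$ and using \eqref{double} and \eqref{row} yields \eqref{diagonal}.
\end{proof}

Our second tool is the logarithm of $P_T$. For a rooted tree $C$, let $G_C$ be the value of $P_C$ at $z=1$. It has constant term $1$, so we may form the power series
$$\Lambda_C=\log(1+\CSF_C/G_C)=\CSF_C+(\text{terms of degree greater than }|C|).$$
Root $T$ and $T'$ at centroids. Iterating \eqref{recursion} gives $\log G_T=\sum_C\Lambda_C$, summed over the limbs that avoid the root. The part of $G_T$ of degree $j$ is $[z^{n-j}]P_T$. So Lemma~\ref{truncation-lem} shows that
\begin{equation}\label{log-relation}
\sum_C e_C\Lambda_C\quad\text{has no terms of degree less than }n-m.
\end{equation}
Here $C$ runs over isomorphism types of rooted trees, and $e_C$ is the number of limbs of type $C$ avoiding the root of $T$, minus the corresponding number for $T'$.

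The \emph{height} of a rooted tree is the greatest distance from the root to a vertex. A \emph{star} is a rooted tree of height at most $1$. There is one star of each order, the single vertex included. The branches of a tree of height two are stars.

\begin{lem}\label{height-lem}
Let $e_C$ be integers indexed by the rooted trees of height at most two and order at most $k$, with $e_C\neq0$ for some $C$ of order $k$. Then $\sum_Ce_C\Lambda_C$ has a nonzero term of degree less than $2k$.
\end{lem}

\begin{proof}
The derivative of the sum with respect to $y_k$ is $\sum_{|C|=k}e_C/(G_C+\CSF_C)$. In degrees less than $k$, this agrees with $\sum_{|C|=k}e_C/G_C$. It suffices to show that the latter series has a nonzero term of degree less than $k$.

Set $y_1=0$ and $z=1$. Then $Q_S=1$ if $S$ is a single vertex, and $Q_S=1+y_j$ if $S$ is the star of order $j\geq2$. Put $w_j=(1+y_j)^{-1}-1$. If $C$ has $a_j$ branches of order $j$, then
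$$1/G_C=\prod_{j\geq2}(1+w_j)^{a_j},\qquad\sum_{j\geq2}ja_j<k.$$
Distinct trees $C$ of order $k$ have distinct sequences $(a_2,a_3,\dots)$. So $\sum_{|C|=k} e_C/G_C$ is a nonzero polynomial in the $w_j$, and all of its terms have degree less than $k$ when $w_j$ is given degree $j$. Since $w_j=-y_j+y_j^2-\cdots$, the lowest homogeneous part of this polynomial yields a nonzero term of the same degree in the $y_j$.
\end{proof}

%=================================================================
\section{The Chromatic Symmetric Function Distinguishes Trees of Diameter Six}\label{six-section}

Trees of diameter at most five are determined, by the theorem of Gonzalez, Orellana and Tomba \cite{GOT}. So let $T$ have diameter six, and suppose that $\CSF_{T'}=\CSF_T$. The two trees have the same path sequence \cite{MMW}, so $T'$ also has diameter six.

The next lemma also follows from the results of Liu and Tang \cite{LT} on leaf adjacency.

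\begin{lem}\label{star-lem}
The trees $T$ and $T'$ have the same number of star limbs of each order.
\end{lem}

\begin{proof}
For order $1$ this number is $l_1$. By \cite[Theorem~1]{MMW}, $\CSF_T$ determines how many subtrees of $T$ have any given numbers of leaf edges and non-leaf edges. Consider the subtrees with the most non-leaf edges. Such a subtree contains all non-leaf vertices of $T$, at least one leaf from each star limb of order at least $2$, and any set of the remaining leaves. Giving weight $w-1$ to each leaf edge, we obtain the generating function $w^j\prod_S(w^{|S|-1}-1)$ for some $j$, where $S$ ranges over the star limbs of order at least $2$. The largest order of a root of unity at which this vanishes is the largest value of $|S|-1$. Divide out the corresponding factor and repeat.
\end{proof}

By Lemma~\ref{star-lem} and Corollary~\ref{common-cor}, we may assume from now on that \emph{every star limb has order less than $m$}. Call a limb \emph{minor} if it is not a star and has order less than $n/2$. The two trees have the same number of minor limbs of each order. If $k<n/2$ is not the order of a minor limb, then $\mu(k,s)=0$ for all $s$.

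Each tree has a \emph{center}, the vertex within distance three of all others.

\begin{lem}\label{types-lem}
Each of $T$ and $T'$ is of one of the following types.
\begin{itemize}
\item[(A)] The center is the unique centroid, and $m<n/2$. The minor limbs have height two and are pairwise disjoint.
\item[(B)] The center is the root of an $m$-limb $D$, and $D$ and $\bar D$ are the only limbs of order $m$ or $n-m$. All minor limbs other than $D$ lie in $D$, have height two, and are pairwise disjoint.
\end{itemize}
In particular, every limb of order less than $m$ has height at most two, and the orders of the minor limbs sum to less than $n$.
\end{lem}

\begin{proof}
The branches at the center have height at most two, and every limb lying in one of them is a star. If they all have order less than $n/2$, then (A) holds.

Otherwise some branch $B$ at the center has order at least $n/2$. Let $D=\bar B$. The branches at the root of $B$ are $D$ and stars of order less than $m$. So this vertex is a centroid, and $D$ is its only branch of order $m$. Every limb of order less than $n/2$ other than $D$ lies in $B$ or in $D$. If it is not a star, then it is one of the other branches at the center. This gives (B), and the minor limbs then have total order less than $2m$.
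\end{proof}

\begin{prop}\label{nested-prop}
We have $\mu(k,s)=0$ for all $k$ and $s$.
\end{prop}

\begin{proof}
Suppose not. Let $a$ be the largest value of $\min(i,k)$ over the triples with $N(i,j,k)\neq0$, and let $I=\{k: a<k<n-a\}$. Since $N(i,j,i)=0$, we have $\mu(k,a)\neq0$ for some $k\in I$. By the choice of $a$, $\mu(k,s)=0$ whenever $k\in I$ and $s>a$. Hence \eqref{three} gives
\begin{equation}\label{periodic}
\mu(k+s,s)=\mu(k,s)\qquad\text{if $s\leq a$ and $k,\,k+s\in I$.}
\end{equation}
Let $K$ be the set of $k\in I$ such that $k<n/2$ and $\mu(k,s)\neq0$ for some $s$. Each element of $K$ is the order of a minor limb, so the elements of $K$ sum to less than $n$. We first prove the following.
\begin{equation}\label{pair}
\parbox{0.82\textwidth}{If $k\in K$, $\mu(k,s)\neq0$ and $k+s\in I$, then $K=\{k,k'\}$, where $k'=n-k-s$ satisfies $k'\neq k$ and $k'\leq a+s$.}
\end{equation}
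Note that $s\leq a$. Let $k_0,k_0+s,\dots,k_0+is$ be the elements of $I$ congruent to $k$ modulo $s$, and put $k_1=n-k_0-is$. Then $i\geq1$, and both $k_0$ and $k_1$ lie in the interval $(a,a+s]$. By \eqref{periodic}, $\mu(x,s)$ has the same nonzero value at every term $x$ of this progression. By \eqref{odd}, no two terms, equal or distinct, have sum $n$. So the numbers $\min(x,n-x)$ are $i+1$ distinct elements of $K$. The first is $k_0$, the last is $k_1$, and each of the others exceeds $a+s\geq2s$. Therefore
$$n>k_0+k_1+2(i-1)s=n+(i-2)s,$$
and $i=1$. Now $k=k_0$ and $k_0+k_1=n-s$. Every element of $K$ exceeds $s$, so there is no third element. This proves \eqref{pair}.

By \eqref{odd}, some $k\in K$ has $\mu(k,a)\neq0$. Fix the smallest such $k$. By \eqref{row}, $\mu(k,s)\neq0$ for some $s<a$. If $k+a\in I$, then $k+s\in I$ too, and \eqref{pair} gives $n-k-a=n-k-s$, which is absurd. So $n-k\leq2a$. Equality is excluded by \eqref{odd} and \eqref{double}. We may therefore write
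$$k=a+b,\qquad n-k=a+b',\qquad 0<b<b'<a.$$
In particular, $k+b\in I$.

The $a$-limbs of a tree are pairwise disjoint. Each lies in a given $k$-limb or in its complement, and neither has room for two of them. If $l_a\geq2$, then every $k$-limb of either tree would contain exactly one $a$-limb, and $\mu(k,a)$ would vanish. So $T$ has a unique $a$-limb $A$, and $T'$ has a unique $a$-limb $A'$. After interchanging the trees if necessary, $A$ lies in a $k$-limb $C$ of $T$, while $A'$ lies in no $k$-limb of $T'$. Thus $\mu(k,a)=1$. Apply \eqref{three} to the pairs $(a,b)$ and $(a,b')$, and use \eqref{odd}, to get
\begin{equation}\label{boundary}
\mu(k,b)+1=\mu(a,b),\qquad\mu(k,b')+1=-\mu(a,b').
\end{equation}

\Case{1}{$A$ is not a star}
Then $A$ and $C$ are nested minor limbs, so $T$ is of type (B) with $D=C$. Every other minor limb lies in $C$ and is disjoint from $A$, so it has order less than $b$. Hence $K=\{k\}$. Now \eqref{pair} forces $\mu(k,b)=0$, and \eqref{boundary} gives $\mu(a,b)=1$.

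In \eqref{diagonal}, a term $\mu(k-s,s)$ can be nonzero only if $k-s$ is the order of a minor limb. Since $b<k/2<k-s<k$, this requires $k-s=a$. So \eqref{diagonal} says that $\mu(a,b)=0$, a contradiction.

\Case{2}{$A$ is a star}
Then $\mu(a,b)=\mu(a,b')=0$, so $\mu(k,b)=\mu(k,b')=-1$ by \eqref{boundary}. By \eqref{pair}, $K=\{k,k'\}$ with $k+k'=n-b$ and $a<k'<k$. The minor limbs have total order less than $n$, and $k'>b$. So each tree has exactly one minor $k$-limb and exactly one minor $k'$-limb. Call those of $T'$ respectively $C'$ and $E'$. Note that a limb of order at least $2$ cannot lie in a star.

Consider two properties that each tree may have:
\begin{itemize}
\item[($\alpha$)] its $a$-limb lies in a $k'$-limb;
\item[($\beta$)] some $k'$-limb lies in a $k$-limb.
\end{itemize}
We have $\mu(k',a)=0$ by the minimality of $k$, and $\mu(k,k')=0$ because $k'>a$. So each property holds in $T$ if and only if it holds in $T'$.

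In $T$ the two properties are equivalent. Indeed, a $k'$-limb containing $A$ meets $C$, so it lies in $C$. Conversely, a $k'$-limb lying in a $k$-limb lies in $C$, and it meets $A$ because $k'+a>k$. Hence the properties are equivalent in $T'$ as well.

Recall that $A'$ is disjoint from $C'$. If $E'$ lay in $C'$, then ($\beta$) would hold in $T'$ and ($\alpha$) would fail. So $E'$ is disjoint from $C'$. Since $k+k'+a>n$, the limbs $E'$ and $A'$ meet. Thus ($\alpha$) holds, and so does ($\beta$): some $k'$-limb $S$ lies in $C'$. As $S\neq E'$, the limb $S$ is a star.

Since $\mu(k,b')=-1$ and $b'\geq2$, some $b'$-limb also lies in $C'$. It meets $S$ because $b'+k'>k$, and so it lies in $S$. But no limb of order at least $2$ lies in a star. This contradiction completes the proof.
\end{proof}

A rooted tree of height at most two is specified by its order together with the orders of the limbs lying in it. So Proposition~\ref{nested-prop} has the following consequence.
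\begin{equation}\label{single}
\parbox{0.82\textwidth}{If each tree has exactly one minor $k$-limb, and both have height two, then these two limbs are isomorphic.}
\end{equation}

\begin{lem}\label{small-lem}
Suppose that the minor limbs of $T$ of order less than $m$ have total order less than $m$. Then $T$ and $T'$ have the same multiset of limbs of order less than $m$.
\end{lem}

\begin{proof}
All of these limbs have height at most two and avoid the centroids. Suppose that the multisets differ, and let $k<m$ be the largest order at which they do. By Lemma~\ref{star-lem} and \eqref{single}, there are at least two minor $k$-limbs, so $2k<m$. Limbs of order at least $m$ contribute to \eqref{log-relation} only in degrees at least $m$, and $n-m\geq m$. Hence $\sum_{|C|\leq k}e_C\Lambda_C$ has no terms of degree less than $m$. This contradicts Lemma~\ref{height-lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six-thm}]
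We show that $T\cong T'$.

\Case{1}{One of the trees, say $T$, is of type (B)}
Lemma~\ref{small-lem} applies. The tree $T$ has exactly one edge with a side of order $m$, so the same is true of $T'$. Let $D$ and $D'$ be $m$-limbs of $T$ and $T'$. In each tree, the limbs lying in this limb or in its complement are exactly those of order less than $m$. So Proposition~\ref{linear-prop} and \eqref{H-edge} give
$$R_DR_{\bar D}=R_{D'}R_{\bar D'}.$$
By Proposition~\ref{rooted-prop}, the pairs $\{D,\bar D\}$ and $\{D',\bar D'\}$ agree up to isomorphism. Hence $T\cong T'$.

\Case{2}{Both trees are of type (A)}
By Corollary~\ref{common-cor}, it suffices to find a common $m$-limb. Every limb in \eqref{log-relation} has height at most two and order at most $m$. If $n\geq3m$, then $n-m\geq2m$, and Lemma~\ref{height-lem} shows that every $e_C$ is zero. So assume that $n<3m$, which forces $r\leq2$. If $r=1$, we are done by \eqref{single}.

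Suppose that $r=2$. Call the $m$-limbs $B_1,B_2$ in $T$ and $B'_1,B'_2$ in $T'$. The other branches at the centroid have total order less than $m$, so Lemma~\ref{small-lem} applies. Since $m<n-m$, the terms of degree $m$ in \eqref{log-relation} now give
$$\CSF_{B_1}+\CSF_{B_2}=\CSF_{B'_1}+\CSF_{B'_2}.$$
The limbs lying in $B_1$ or $B_2$ are stars. By Proposition~\ref{nested-prop}, they form the same multiset as the limbs lying in $B'_1$ or $B'_2$. Proposition~\ref{linear-prop} and \eqref{H-rooted} therefore yield
$$R_{B_1}+R_{B_2}=R_{B'_1}+R_{B'_2}.$$
The branches of $B_1$ and $B_2$ are the stars of order at least $2$ in that multiset, together with enough single vertices to make up the total order. The same holds for $B'_1$ and $B'_2$. So by \eqref{R-recursion},
$$(R_{B_1}-u)(R_{B_2}-u)=(R_{B'_1}-u)(R_{B'_2}-u).$$
Two elements of an integral domain are specified, up to order, by their sum and their product. Hence $R_{B_1}$ equals $R_{B'_1}$ or $R_{B'_2}$, and Proposition~\ref{rooted-prop} supplies a common $m$-limb.
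\end{proof}

We close with an example that limits these methods. Give the vertices of a tree positive integer weights, and measure order by total weight in \eqref{expansion}. For $b\geq2$, the non-isomorphic weighted paths
$$(1,\,b,\,1,\,b+1,\,b)\qquad\text{and}\qquad(1,\,b+1,\,b,\,1,\,b)$$
then have the same polynomial \cite{BTW}. They have $r=1$ and $n=3m-3$. So the constant $1/3$ in Corollary~\ref{main-cor}(b) cannot be increased by any argument that applies equally to weighted trees. They also show that Theorem~\ref{six-thm} fails for weighted trees. For $b=2$ they satisfy \eqref{odd} and \eqref{three} but violate \eqref{row}, the relation which records that every vertex has weight one. A proof of the full conjecture will have to use that fact as well.

%=================================================================
\end{document}
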